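\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\title[Coefficients of polynomials and entropy]{Coefficients of polynomials on $\ell_p$ spaces:\\ a short proof by entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dimant and Sevilla-Peris on the coefficients of vector valued polynomials and multilinear mappings on $\ell_p$ spaces, for all their exponents and including the optimality statements. The coefficients define a random multi-index, and it is enough to estimate one mixed sum, along the coordinate of largest entropy. The two ranges of exponents arise because the entropy of the multi-index lies between that of this coordinate and $m$ times as much. The same estimate gives the Bennett--Carl inequality, so that this need not be assumed.
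\end{abstract}

\maketitle

\section{Introduction}

On finitely supported vectors, an $m$-homogeneous polynomial $P$ from $\ell_p$ into a Banach space has a monomial expansion $P(x)=\sum_{|\alpha|=m}c_\alpha(P)x^\alpha$. The question considered here is for which $\rho$ the $\ell_\rho$-norm of the coefficients is controlled by $\|P\|$. For $p=\infty$ it was studied by Bohnenblust and Hille \cite{BH} in the scalar case and by Defant and Sevilla-Peris \cite{DeSe} in the vector valued case. For general $p$, Dimant and Sevilla-Peris proved the following \cite[Theorem~1.1]{DS}. A threshold with denominator $0$ is read as $\infty$.

\begin{theorem}\label{pol}
Let $1\le p\le\infty$ and $1\le u\le q\le\infty$. In each of the cases below there is $C>0$ such that all continuous $m$-homogeneous polynomials $P:\ell_p\to\ell_u$ satisfy
\begin{equation}\label{eq:pol}
\Big(\sum_{|\alpha|=m}\|c_\alpha(P)\|_q^\rho\Big)^{1/\rho}\le C\|P\|.
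\end{equation}
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c|c}
\text{case}&u,\ q&p&1/\rho\\ \hline
\textup{(i-a)}&u\le q\le2&p>\frac{mqu}{q-u}&\frac12+\frac1m\big(\frac1u-\frac1q-\frac mp\big)\\
\textup{(i-b)}&u\le q\le2&\frac{2muq}{uq+2q-2u}<p\le\frac{mqu}{q-u}&\frac12+\frac1u-\frac1q-\frac mp\\
\textup{(ii-a)}&u\le2\le q&p>\frac{2mu}{2-u}&\frac12+\frac1m\big(\frac1u-\frac12-\frac mp\big)\\
\textup{(ii-b)}&u\le2\le q&mu<p\le\frac{2mu}{2-u}&\frac1u-\frac mp\\
\textup{(iii)}&2\le u\le q&p>mu&\frac1u-\frac mp
\end{array}
\]
No smaller exponent is admissible in \textup{(i-a)}, \textup{(ii-a)}, \textup{(ii-b)} and \textup{(iii)}, nor in \textup{(i-b)} when $p\ge2m$.
\end{theorem}

\noindent The optimality in (ii-a), and at $p=2m$ in (i-b), was added by Albuquerque, Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{ABPS}. We include it because it takes little extra work.

Behind Theorem~\ref{pol} there is a multilinear result \cite[Theorem~1.2]{DS}. It contains the inequalities of Littlewood \cite{Li} and Bohnenblust and Hille for forms on $c_0$, and those of Hardy and Littlewood \cite{HL} and Praciano-Pereira \cite{PP} for the $\ell_\rho$-norm of the coefficients of forms on $\ell_p$ spaces.

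\begin{theorem}\label{multi}
Suppose that $Y$ has cotype $q$, that $v:X\to Y$ is $(r,1)$-summing with $1\le r\le q$, and that $p_1,\dots,p_m\in[1,\infty]$ satisfy
\[
\frac1\lambda:=\frac1r-\sum_{j=1}^m\frac1{p_j}>0 .
\]
Put $\rho=\lambda$ if $\lambda\ge q$, and $\frac1\rho=\frac1{m\lambda}+\frac{m-1}{mq}$ if $\lambda<q$. Then there is $C>0$ such that all continuous $m$-linear $T:\ell_{p_1}\times\dots\times\ell_{p_m}\to X$ satisfy
\[
\Big(\sum_{i_1,\dots,i_m=1}^\infty\|vT(e_{i_1},\dots,e_{i_m})\|^\rho\Big)^{1/\rho}\le C\|T\|.
\]
\end{theorem}

The proof in \cite{DS} has two stages. The first, \cite[Proposition~3.1]{DS}, carries $m$ mixed-sum inequalities from $\ell_\infty$ to the spaces $\ell_{p_j}$, one space at a time, through a chain of H\"older inequalities. The second uses another induction and the inclusion theorem when $\lambda\ge q$, and iterated complex interpolation when $\lambda<q$. The second stage was much shortened in \cite{ABPS}, where the first is quoted as Lemma~2.1. Bayart's extension \cite{Ba} rests on an abstract form of the first stage. For scalar forms, the inclusion theorem of \cite{PSST} gives the range $m<p<2m$ once the case $p=2m$ is known \cite{Cav}. To reach Theorem~\ref{pol}, both \cite{DS} and \cite{ABPS} also invoke the inequality of Bennett \cite{Be} and Carl \cite{Ca}.

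Here both stages are replaced by two applications of Jensen's inequality to a single mixed sum (Proposition~\ref{tool}). The result is linear in the entropies of an arbitrary random multi-index. One choice of its law gives Theorem~\ref{multi}, and another gives the Bennett--Carl inequality. The only results from Banach space theory that we assume are Kahane's inequality and the cotype of $\ell_s$.

The closest earlier argument is due to Pellegrino and Teixeira \cite[Lemma~3.2]{PT}; see also \cite{BNPR}. They turn the coefficients into a probability, rescale the variables by the $1/p$-th powers of its marginal, and bound the rescaled sums from below in terms of entropy. That device, which we use, is theirs. They apply it to scalar polynomials with $p\ge2m$, in order to compare constants, and they cancel the entropy terms against a second estimate that comes from the Bohnenblust--Hille inequality. What we add is that, along the coordinate of largest entropy, these terms already have the right sign. Hence the Bohnenblust--Hille inequality is not needed, and one computation covers both ranges, distinct $p_j$ and vector values. The general passage between entropy and norm inequalities is well known; see \cite{Fr,CC}.

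\section{Definitions and preliminaries}

Banach spaces are complex, and the norm of a polynomial or multilinear mapping is the supremum over the unit balls. We write $[n]=\{1,\dots,n\}$, $\bi=(i_1,\dots,i_m)$ and $e_\bi=(e_{i_1},\dots,e_{i_m})$. The $\ell_s$-norm of a scalar family is $\|\cdot\|_s$, sums of $s$-th powers are replaced by maxima when $s=\infty$, and $s'$ is the conjugate exponent. The symbols $\varepsilon,\varepsilon^{1},\varepsilon^{2},\dots$ denote independent vectors, uniformly distributed on $\{-1,1\}^n$.

By Kahane's inequality, the $L_1$- and $L_2$-norms of Rademacher sums in a Banach space are equivalent. So $Y$ has \emph{cotype} $q$ if and only if there is $\kappa$ such that
\begin{equation}\label{eq:cot}
\Big(\sum_i\|y_i\|^q\Big)^{1/q}\le\kappa\,\E\Big\|\sum_i\varepsilon_iy_i\Big\|
\end{equation}
for all finite families in $Y$. For $1\le s<\infty$ the space $\ell_s$ has cotype $\max\{s,2\}$. Both facts are in \cite[Chapter~11]{DJT}. If $R:(\C^n)^d\to Y$ is $d$-linear, then
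\begin{equation}\label{eq:cotd}
\Big(\sum_{\bi\in[n]^d}\|R(e_\bi)\|^q\Big)^{1/q}\le\kappa^d\,\E\|R(\varepsilon^1,\dots,\varepsilon^d)\| .
\end{equation}
To see this, apply \eqref{eq:cot} in the last index, take the expectation out of the $\ell_q$-norm in the other indices by the triangle inequality, and repeat.

An operator $v:X\to Y$ is \emph{$(r,1)$-summing} if there is a constant, the least of which is called $\pi_{r,1}(v)$, such that all finite families in $X$ satisfy
\begin{equation}\label{eq:sum}
\Big(\sum_i\|vx_i\|^r\Big)^{1/r}\le\pi_{r,1}(v)\sup_{|\theta_i|\le1}\Big\|\sum_i\theta_ix_i\Big\| .
\end{equation}
By duality, this supremum equals the usual $\sup_{\|x^*\|\le1}\sum_i|x^*(x_i)|$.

Let $Z$ be a random element of a finite set, with law $w_Z(z)=\PP(Z=z)$. Its \emph{entropy} is $H(Z)=-\E\log w_Z(Z)\ge0$. If $f\ge0$ is a function on that set with $f(Z)>0$ almost surely, then
\begin{equation}\label{eq:gibbs}
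\log\|f\|_s\ge\E\log f(Z)+\frac{H(Z)}s .
\end{equation}
This is clear for $s=\infty$. For finite $s$ it is Jensen's inequality:
\[
\E\log\frac{f(Z)^s}{w_Z(Z)}\le\log\E\frac{f(Z)^s}{w_Z(Z)}\le\log\|f\|_s^s .
\]
Equality holds when $w_Z=f^s/\|f\|_s^s$.

The conditional entropy $H(Z|W)$ is the average, over the values of $W$, of the entropies of the conditional laws of $Z$. Factoring the joint law gives $H(Z|W)=H(Z,W)-H(W)$. For $I=(I_1,\dots,I_m)$, inequality \eqref{eq:gibbs} with $s=1$ and $f(\bi)=\prod_jw_{I_j}(i_j)$ gives $H(I)\le\sum_jH(I_j)$. It follows that $0\le H(Z|W)\le H(Z)$ and that
\begin{equation}\label{eq:h}
h(I)\le H(I)\le m\,h(I),\qquad\text{where }h(I):=\max_jH(I_j).
\end{equation}

\section{Proof of Theorem~\ref{multi}}

All our upper estimates come from the next proposition. The bound \eqref{eq:upper} in its proof is Littlewood's classical argument, in the vector valued form of \cite{DeSe}. The weights and the use of Jensen's inequality correspond to those in \cite{PT}.

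\begin{proposition}\label{tool}
Let $Y$ satisfy \eqref{eq:cot}, let $v:X\to Y$ be $(r,1)$-summing, and put $K=\kappa^{m-1}\pi_{r,1}(v)$. Let $p_1,\dots,p_m\in[1,\infty]$, let $T:\ell_{p_1}^n\times\dots\times\ell_{p_m}^n\to X$ be $m$-linear, and write $b(\bi)=\|vT(e_\bi)\|$. If $I$ is a random element of $[n]^m$ with $b(I)>0$ almost surely, then
\[
\E\log b(I)+\frac{H(I)}q+\Big(\frac1r-\frac1q\Big)h(I)-\sum_{j=1}^m\frac{H(I_j)}{p_j}\le\log\big(K\|T\|\big).
\]
\end{proposition}

\begin{proof}
Permuting the variables, we may assume that $H(I_1)=h(I)$. Let $D_j$ be the diagonal matrix with entries $w_{I_j}(i)^{1/p_j}$, $i\in[n]$, where $0^0=1$. It has norm $1$ from $\ell_\infty^n$ to $\ell_{p_j}^n$. Thus $S=T(D_1\,\cdot\,,\dots,D_m\,\cdot\,)$ has norm at most $\|T\|$ on $\ell_\infty^n\times\dots\times\ell_\infty^n$. Put
\[
f(\bi)=\|vS(e_\bi)\|=b(\bi)\prod_{j=1}^mw_{I_j}(i_j)^{1/p_j},
\qquad
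F(i)=\Big(\sum_{\bi:\,i_1=i}f(\bi)^q\Big)^{1/q}.
\]
By \eqref{eq:cotd}, $F(i)\le\kappa^{m-1}\E\|vS(e_i,\varepsilon^2,\dots,\varepsilon^m)\|$. The triangle inequality in $\ell_r$ and \eqref{eq:sum} then give
\begin{equation}\label{eq:upper}
\|F\|_r\le\kappa^{m-1}\,\E\Big(\sum_i\|vS(e_i,\varepsilon^2,\dots,\varepsilon^m)\|^r\Big)^{1/r}\le K\|T\|.
\end{equation}
For a lower bound, apply \eqref{eq:gibbs} first to $I_1$, and then to the conditional laws of $I$ given $I_1$:
\[
\log\|F\|_r\ \ge\ \E\log F(I_1)+\frac{H(I_1)}r\ \ge\ \E\log f(I)+\frac{H(I)-H(I_1)}q+\frac{H(I_1)}r .
\]
Since $\E\log f(I)=\E\log b(I)-\sum_jH(I_j)/p_j$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Restrict $T$ to the first $n$ coordinates in each variable. It suffices to show that $\|b\|_\rho\le K\|T\|$ for every $n$, and we may assume that $b\ne0$. Let $I$ have law $b^\rho/\|b\|_\rho^\rho$, and write $H=H(I)$ and $h=h(I)$. Then $\E\log b(I)=\log\|b\|_\rho-H/\rho$. As $H(I_j)\le h$ for all $j$, Proposition~\ref{tool} gives
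\[
\log\frac{K\|T\|}{\|b\|_\rho}\ \ge\ \Big(\frac1\lambda-\frac1q\Big)h-\Big(\frac1\rho-\frac1q\Big)H
=\begin{cases}
\big(\frac1q-\frac1\lambda\big)(H-h)&\text{if }\lambda\ge q,\\[1ex]
\big(\frac1\lambda-\frac1q\big)\big(h-\frac Hm\big)&\text{if }\lambda<q.
\end{cases}
\]
Both expressions are nonnegative by \eqref{eq:h}.
\end{proof}

\section{Some consequences}

The space $\C$ has cotype $2$, and its identity is $(1,1)$-summing with constant $1$. For scalar forms, Proposition~\ref{tool} therefore reads
\begin{equation}\label{eq:scalar}
\E\log|T(e_I)|+\frac{H(I)+h(I)}2-\sum_{j=1}^m\frac{H(I_j)}{p_j}\le\log\big(\kappa^{m-1}\|T\|\big),
\end{equation}
with an absolute constant $\kappa$. The bilinear case gives the inequality of Bennett and Carl.

\begin{proposition}\label{BC}
If $1\le u\le q\le2$ and $\frac1r=\frac12+\frac1u-\frac1q$, then the inclusion $\ell_u\hookrightarrow\ell_q$ is $(r,1)$-summing.
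\end{proposition}

\begin{proof}
By truncating and adding zeros, it suffices to consider $x_1,\dots,x_n\in\ell_u^n$, and we normalize so that $\sum_j\|x_j\|_q^r=1$. The supremum in \eqref{eq:sum} is the norm of the form $T(\theta,y)=\sum_{j,l}\theta_jx_j(l)y_l$ on $\ell_\infty^n\times\ell_{u'}^n$. We show that $\kappa\|T\|\ge1$. Choose $I=(J,L)$ with
\[
\PP(J=j)=\|x_j\|_q^r,\qquad\PP(L=l\mid J=j)=\frac{|x_j(l)|^q}{\|x_j\|_q^q}\quad(x_j\neq0).
\]
Then $\E\log|x_J(L)|=-H(J)/r-H(L|J)/q$ and $H(I)=H(J)+H(L|J)$, so \eqref{eq:scalar} becomes
\[
\log\big(\kappa\|T\|\big)\ge\frac{h(I)}2-\Big(\frac1u-\frac1q\Big)H(J)-\Big(\frac1q-\frac12\Big)H(L|J)-\Big(1-\frac1u\Big)H(L).
\]
The three coefficients in parentheses are nonnegative and add up to $\frac12$. Each multiplies an entropy that is at most $h(I)$. Hence the right-hand side is nonnegative.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{pol}]
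Let $T$ be the symmetric $m$-linear mapping with $P(x)=T(x,\dots,x)$. The polarization formula
\[
m!\,T(x_1,\dots,x_m)=\E\Big[\varepsilon_1\cdots\varepsilon_mP\Big(\sum_j\varepsilon_jx_j\Big)\Big]
\]
gives $m!\,\|T\|\le m^m\|P\|$. Also $c_\alpha(P)=\frac{m!}{\alpha!}T(e_\bi)$, where $\bi$ is the nondecreasing multi-index in which each $k$ occurs $\alpha_k$ times. So it suffices to bound $(\sum_\bi\|T(e_\bi)\|_q^\rho)^{1/\rho}$ by a multiple of $\|T\|$. We use Theorem~\ref{multi} with $p_1=\dots=p_m=p$.

In (i-a) and (i-b), take $v:\ell_u\hookrightarrow\ell_q$. The target has cotype $2$, and Proposition~\ref{BC} gives $r\in[1,2]$ and $\frac1\lambda=\frac12+\frac1u-\frac1q-\frac mp$. Case (i-a) is the range $\frac1\lambda>\frac12$, and (i-b) is the range $0<\frac1\lambda\le\frac12$. In both, the exponent of Theorem~\ref{multi} is the stated one.

Cases (ii-a) and (ii-b) follow from these with $q=2$, since $\|\cdot\|_q\le\|\cdot\|_2$ for $q\geq2$.

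In (iii) we have $2\le u<\infty$. So $\ell_u$ has cotype $u$, and by \eqref{eq:cot} its identity $v$ is $(u,1)$-summing. Here $\frac1\lambda=\frac1u-\frac mp$, hence $\lambda\ge u$ and $\rho=\lambda$. We conclude with $\|\cdot\|_q\le\|\cdot\|_u$.
\end{proof}

For the optimality we use polynomial versions of the examples in \cite{DS} and \cite[Section~3]{ABPS}. They need only the Euclidean case of a well-known estimate of Kahane--Salem--Zygmund type (see \cite{MT}). We include its standard proof.

\begin{lemma}\label{signs}
For $d\ge0$ and $n\ge1$ there is a $d$-linear $A_d:(\C^n)^d\to\C^n$ (a vector, if $d=0$) such that every $A_d(e_\bi)$ lies in $\{-1,1\}^n$ and
\[
\|A_d(x_1,\dots,x_d)\|_2\le C_d\sqrt n\,\|x_1\|_2\cdots\|x_d\|_2,
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $k=d+1$, and let $R$ be a $k$-linear form on Euclidean $\mathbb R^n$ whose coefficients are independent random signs. Its value at $k$ fixed points of the unit ball is a Rademacher sum of variance at most $1$. By Hoeffding's inequality, this value exceeds $\tau$ in modulus with probability at most $2e^{-\tau^2/2}$. By comparison of volumes, the ball has a $\frac1{2k}$-net $\mathcal N$ with at most $(1+4k)^n$ points. Take $\tau=c_k\sqrt n$, with $c_k$ so large that $2(1+4k)^{kn}e^{-\tau^2/2}<1$ for all $n$. Then some choice of signs has $|R|\le\tau$ on $\mathcal N^k$.

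Moving the arguments to the net one at a time gives $\|R\|\le\tau+\frac12\|R\|$, that is, $\|R\|\le2\tau$. Splitting into real and imaginary parts, the norm of $R$ on $\C^n$ is at most $2^{k+1}\tau$. Set $A_d(x_1,\dots,x_d)=(R(x_1,\dots,x_d,e_l))_{l\in[n]}$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{pol}]
Cut the first $mn$ coordinates of $x\in\ell_p$ into blocks $x_1,\dots,x_m\in\C^n$. Products and powers of vectors are taken coordinatewise. We claim that each polynomial $P:\ell_p\to\ell_u^n$ below has $n^a$ nonzero coefficients, all of $\ell_q$-norm $n^\beta$, and satisfies $\|P\|=O(n^\gamma)$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c|c}
\text{case}&P(x)&a&\beta&\gamma\\ \hline
\text{(i-a)}&A_m(x_1,\dots,x_m)&m&\frac1q&\frac1u+\frac m2-\frac mp\\
\text{(i-b)},\ p\ge2m&A_1(x_1^m)&1&\frac1q&\frac1u+\frac12-\frac mp\\
\text{(ii-a)}&x_m\cdot A_{m-1}(x_1,\dots,x_{m-1})&m&0&\frac1u+\frac{m-1}2-\frac mp\\
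\text{(ii-b), (iii)}&x_1^m&1&0&\frac1u-\frac mp
\end{array}
\]
The nonzero coefficients are sign vectors in the first two rows and vectors $\pm e_l$ in the last two. They are indexed by $[n]^m$ or by $[n]$, which gives $a$ and $\beta$.

To check $\gamma$, let $\|x\|_p\le1$, and recall that $\|y\|_s\le n^{1/s-1/t}\|y\|_t$ on $\C^n$ for $s\le t$. In the first three rows $u\le2$ and $p\ge2m$, so
\[
\|y\|_u\le n^{\frac1u-\frac12}\|y\|_2,\qquad\|x_j\|_2\le n^{\frac12-\frac1p},\qquad\|x_1^m\|_2\le n^{\frac12-\frac mp}.
\]
With Lemma~\ref{signs}, this settles the first two rows. In the third, $\frac1s:=\frac1u-\frac12>\frac1p$, and we replace the first of these bounds by
\[
\|x_m\cdot y\|_u\le\|x_m\|_s\|y\|_2\le n^{\frac1u-\frac12-\frac1p}\|y\|_2 .
\]
The last row follows from $u<p/m$ and $\|x_1^m\|_{p/m}\le1$.

If \eqref{eq:pol} holds with $t>0$ in place of $\rho$, then $n^{a/t+\beta}=O(n^\gamma)$. Hence $\frac1t\le\frac{\gamma-\beta}a$, and in every row this fraction equals $\frac1\rho$.
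\end{proof}

\section{Final comments}

One can take $\kappa=\sqrt2\,C_q(Y)$, where $C_q(Y)$ is the cotype constant defined with $L_2$-averages, because the constant in Kahane's $L_1$--$L_2$ inequality is $\sqrt2$ \cite{LO}. Theorem~\ref{multi} thus holds in both ranges with $C=(\sqrt2\,C_q(Y))^{m-1}\pi_{r,1}(v)$. This is the constant found in \cite{DS} for $\lambda<q$.

The mixed-sum inequality \cite[Proposition~3.1]{DS}, which we did not use, comes from a third choice of law in Proposition~\ref{tool}. Let $\lambda<q$, fix $k$, and put $G(i)=(\sum_{\bi:\,i_k=i}b(\bi)^q)^{1/q}$. Give $I_k$ the law proportional to $G^\lambda$ and, conditionally on $I_k$, give $I$ the law proportional to $b^q$. Then
\[
\E\log b(I)=\log\|G\|_\lambda-\frac{H(I_k)}\lambda-\frac{H(I)-H(I_k)}q ,
\]
and Proposition~\ref{tool} yields
\[
\log\frac{K\|T\|}{\|G\|_\lambda}\ge\Big(\frac1\lambda-\frac1q\Big)\big(h(I)-H(I_k)\big)\ge0 .
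\]

\end{document}
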